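\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sC}{\mathsf C}
\newcommand{\Att}{\mathsf{Att}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\down}{{\downarrow}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\Int}{\operatorname{int}}

\title{The Attractor Lattices of Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The attractors of a continuous map form a bounded, distributive lattice, which is dual to the ordered space of chain components. We determine all lattices, and hence all orders, that occur for continuous maps of a compact interval. They are the countable lattices that satisfy four intrinsic conditions. Three of these are algebraic versions of topological properties of an arc. The fourth is a finiteness condition that cannot be detected in finite sublattices. As a special case we obtain all linear orders of chain components.
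\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The recurrent pieces of a dynamical system are ordered by the dynamics that runs between them. Smale \cite{Smale} introduced this order for the basic sets of a hyperbolic diffeomorphism and asked which diagrams occur. Conley \cite{Conley} replaced basic sets by chain components, of which there may be uncountably many, and so made the order available for general systems. For a continuous map $f$ of a compact metric space we denote the ordered space of chain components by $\RC(f)$.

The same information is carried by the attractors of $f$. These form a countable, bounded, distributive lattice $\Att(f)$, cf.\ \cite{KMV}, and Kalies and Vandervorst \cite{KV} show that $\RC(f)$ is the Priestley dual of this lattice, cf.\ App.~\ref{app}. For a given phase space the inverse problem can therefore be posed in two equivalent ways: (1) which ordered spaces occur as $\RC(f)$, and (2) which lattices occur as $\Att(f)$. In this paper we solve the problem for the interval $I=[0,1]$.

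The recurrent dynamics of interval maps is described by the decompositions of Jonker and Rand \cite{JR} and of Blokh \cite{Blokh}. Less is known about the order. De Leo and Yorke \cite{DY} prove that it is linear for every logistic map. The work closest to ours is that of Cintioli, Della Corte and Farotti \cite{CDF}, who study which linear order types occur, and who realize the countable well-orders with a maximum by interval maps. We make no assumption on the shape of the order or on the number of chain components.

To state the result, identify a bounded, distributive lattice $\sL$ with the lattice of clopen down-sets of its Priestley space $\sP$. An element of $\sL$ is \emph{connected} if it is nonempty and is not the union of two disjoint, nonempty elements of $\sL$. Let $\sC$ be the set of connected elements. For $e,p\in\sP$ define the \emph{hull}
\[
\hull{e,p}:=\bigcap\{a\in\sC\mid e,p\in a\}.
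\]
A \emph{fork at $e$} is a pair of points $p,q$ with $p\notin\hull{e,q}$ and $q\notin\hull{e,p}$. Consider the following four properties.
\begin{description}
\item[Connectedness] $\sP\in\sC$, and every element of $\sL$ is a finite union of members of $\sC$.
\item[Unicoherence] If $a,b\in\sC$ intersect, then $a\cap b\in\sC$.
\item[Atriodicity] If three members of $\sC$ have a common point, then one of them is contained in the union of the other two.
\item[Finiteness] If $e\in\sP$ is not minimal, then there is no infinite increasing or decreasing sequence of hulls $\hull{e,c_n}$ in which the difference of every two consecutive terms contains a fork at $e$.
\end{description}
Our main result is the following, cf.\ Theorems~\ref{thm:nec}, \ref{thm:fold} and~\ref{thm:real}.

\begin{theorem}
\label{main}
A bounded, distributive lattice is isomorphic to $\Att(f)$ for a continuous map $f\colon I\to I$ if and only if it is countable and satisfies connectedness, unicoherence, atriodicity and finiteness. In that case $f$ can be chosen so that every chain component contains a fixed point.
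\end{theorem}

The first three properties reflect the shape of the phase space, and their names are borrowed from continuum theory, cf.\ \cite{Nadler}. Finiteness reflects the continuity of the map, and it is sensitive to small changes in the order. An infinite descending tower of diamonds, closed off by its limit point, occurs for an interval map. It no longer occurs if a single point is added underneath, or if the order is reversed, cf.\ Example~\ref{ex:diamond}.

Section~\ref{sec:conn} collects the elementary properties of connected elements, and in Section~\ref{sec:nec} we show that the four properties are necessary. The converse takes three steps. In Section~\ref{sec:arr} a theorem of Tucker is used to arrange the points of $\sP$ on a line so that the connected elements become intervals. An arbitrary arrangement may require orbits to make infinitely many long jumps, which is incompatible with continuity. In Section~\ref{sec:fold} we use finiteness to fold the arrangement so that this does not happen, and in Section~\ref{sec:real} we construct the map. Section~\ref{sec:ex} contains examples and consequences. In particular, the linear orders that occur are exactly those of the nonempty, compact, nowhere dense subsets of $\mathbb R$, cf.\ Corollary~\ref{cor:lin}.

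All maps in this paper are only required to be continuous. We do not address the further restrictions that smoothness may impose.

\section{Connected elements}
\label{sec:conn}

Let $\sL$ be the lattice of clopen down-sets of a Priestley space $(\sP,\le)$. Lattice homomorphisms preserve $0$ and $1$. We use the following parts of Priestley duality, cf.\ \cite{DP}. The space $\sP$ is compact and Hausdorff, and the differences $a\smallsetminus b$ with $a,b\in\sL$ form a basis for its topology. If $p\not\le q$, then some $a\in\sL$ contains $q$ but not $p$. Every homomorphism $\sL\to\{0,1\}$ is the evaluation at a unique point of $\sP$. Finally, $\sL$ is countable if and only if $\sP$ is metrizable.

For $e\in\sP$ write $\down e=\{p\mid p\le e\}$ and $\sC_e=\{a\in\sC\mid e\in a\}$.

\begin{definition}
A subset of $\sP$ is \emph{$e$-closed} if it is the intersection of a nonempty subfamily of $\sC_e$.
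\end{definition}

If $\sP\in\sC$, then $\hull{e,p}$ is the smallest $e$-closed set that contains $p$. Thus $p,q$ is a fork at $e$ if and only if
\begin{equation}
\label{eq:fork}
p\in S\smallsetminus S'\quad\text{and}\quad q\in S'\smallsetminus S\quad\text{for some $e$-closed sets $S,S'$.}
\end{equation}

\begin{lemma}
\label{lem:basic}
Suppose that $\sL$ satisfies connectedness.
\begin{enumerate}
\item[(i)] The union of two intersecting members of $\sC$ is in $\sC$. Every $a\in\sL$ is in a unique way a finite, disjoint union of members of $\sC$, called its components.
\item[(ii)] $\down p=\bigcap\sC_p$. In particular, $\hull{e,c}=\down c$ whenever $e\le c$.
\item[(iii)] If $S,S'$ are $e$-closed and $b\in\sC$ meets $S$, then $S\cup S'$ and $S\cup b$ are $e$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected element that is contained in a finite, disjoint union of elements of $\sL$ is contained in one of them. This gives the first assertion of (i) and the uniqueness. Existence follows by merging intersecting terms in a finite union of connected elements.

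If $q\not\le p$, then some $a\in\sL$ contains $p$ but not $q$, and so does one of its components. This proves (ii).

For (iii) write $S=\bigcap_i a_i$ and $S'=\bigcap_j a'_j$ with $a_i,a_j'\in\sC_e$. Then $S\cup S'=\bigcap_{i,j}(a_i\cup a'_j)$ and $S\cup b=\bigcap_i(a_i\cup b)$, and (i) applies.
\end{proof}

\section{Attractors of interval maps}
\label{sec:nec}

Throughout this section $f\colon I\to I$ is continuous, $\sP=\RC(f)$, and $\sL\cong\Att(f)$ is the lattice of clopen down-sets of $\sP$. The attractor that corresponds to $a\in\sL$ is denoted by $|a|$. A chain component belongs to $a$ if and only if it meets $|a|$, and it is then contained in $|a|$, cf.\ App.~\ref{app}.

\begin{theorem}
\label{thm:nec}
The lattice $\Att(f)$ satisfies connectedness, unicoherence, atriodicity and finiteness.
\end{theorem}

The proof is divided among Lemmas~\ref{lem:cycle}--\ref{lem:fin}. A \emph{cycle} of \emph{period} $k$ is a union of $k$ disjoint compact intervals, possibly degenerate, that are permuted cyclically by $f$.

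\begin{lemma}
\label{lem:cycle}
An element $a\in\sL$ is connected if and only if $|a|$ is a cycle. Moreover, $\sL$ satisfies connectedness.
\end{lemma}

\begin{proof}
Let $U$ be an attracting block for $|a|$. By shrinking $U$ to a suitable neighborhood of $f(U)$ we may assume that $U$ is a union of $N$ intervals. Every $f^n(U)$ has at most $N$ components, and so does the decreasing intersection $|a|$. Since $f$ maps $|a|$ onto itself, it permutes these components. Hence $|a|$ is a finite, disjoint union of cycles. Each of them is invariant and clopen in $|a|$, and is therefore an attractor.

Disjoint elements of $\sL$ correspond to disjoint attractors, and a cycle is not the union of two disjoint, nonempty, compact invariant sets. This proves the first assertion, and shows that every element is a finite union of connected ones. Finally, $|\sP|=\bigcap_n f^n(I)$ is an interval.
\end{proof}

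\begin{lemma}
\label{lem:uni}
$\sL$ satisfies unicoherence and atriodicity.
\end{lemma}

\begin{proof}
Let $a,b\in\sC$ intersect. Form the bipartite graph whose vertices are the components of $|a|$ and of $|b|$, with an edge for every nonempty intersection. The components of each attractor are disjoint intervals, so this graph is a forest. The map $f$ induces an automorphism of the graph that is transitive on each of the two sets of vertices. A finite forest with an edge has a vertex of degree one. Hence all vertices in one of the two sets have degree one, and $f$ is transitive on the edges. Thus $f$ maps the components of $|a|\cap|b|$ cyclically into each other, and $|a\cap b|=\omega(|a|\cap|b|)$ is a cycle.

Now suppose that $a,b,c\in\sC$ contain the chain component $p$, and let $x\in p$. Among the components of $|a|$, $|b|$ and $|c|$ through $x$, one is contained in the union of the other two. Applying the iterates of $f$ gives the same inclusion for the cycles.
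\end{proof}

\begin{lemma}
\label{lem:J}
Let $e\in\sP$ be nonminimal. There exist $\delta>0$ and, for every $e$-closed set $S$, a compact interval $J(S)$ of length at least $\delta$ and a positive integer $k(S)\le 1/\delta$ with the following properties.
\begin{enumerate}
\item[(i)] If $S\subset S'$, then $J(S)\subset J(S')$ and $k(S)\ge k(S')$.
\item[(ii)] A chain component belongs to $S$ if and only if it meets $J(S)$.
\item[(iii)] $J(S)$ has arbitrarily small neighborhoods $T$ that are compact intervals with $f^{k(S)}(T)\subset\Int T$. In particular, $f^{k(S)}$ maps $J(S)$ into itself.
\item[(iv)] If $p\in S\subset S'$ and $k(S)=k(S')$, then $p\cap J(S')=p\cap J(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in e$ and $e'<e$, and let $\delta$ be the distance between the compact sets $e$ and $e'$. For $a\in\sC_e$ let $J(a)$ be the component of $|a|$ through $x_0$, and let $k(a)$ be the period of $|a|$. A chain component in $a$ is invariant and therefore meets every component of the cycle $|a|$. Applying this to $e$ and $e'$ shows that these components have length at least $\delta$, so that $k(a)\le1/\delta$. If $a\subset a'$ in $\sC_e$, then $J(a)\subset J(a')$, and every component of $|a'|$ contains exactly $k(a)/k(a')$ components of $|a|$.

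By unicoherence the family $\{a\in\sC_e\mid S\subset a\}$ is closed under finite intersections. Let $J(S)$ be the intersection of the intervals $J(a)$ over this family, and let $k(S)$ be the maximum of the periods $k(a)$. For all sufficiently small $a$ in the family, $k(a)=k(S)$ and $J(a)$ lies in a prescribed neighborhood of $J(S)$.

Property (i) is immediate, and (ii) follows by compactness. For (iii) observe that $J(a)$ is an attractor of $f^{k(a)}$, and let $T$ be the component containing $J(a)$ of a small attracting block. For (iv) choose $a'\supset S'$ with $k(a')=k(S')$. If $a\in\sC_e$ and $S\subset a\subset a'$, then $k(a)=k(a')$, so $J(a)$ is the only component of $|a|$ in $J(a')$. Hence $p\cap J(S')\subset J(a)$ for all such $a$.
\end{proof}

\begin{lemma}
\label{lem:fin}
$\sL$ satisfies finiteness.
\end{lemma}

\begin{proof}
Suppose that $e$ is nonminimal and that $S_n=\hull{e,c_n}$ is a monotone sequence with a fork in every consecutive difference. After discarding finitely many terms, $k(S_n)=k$ is constant. Set $h=f^k$. The endpoints of $J(S_n)$ converge to points $l,r$ with $r-l\ge\delta$.

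We first show that $h$ fixes $l$ and $r$. Let $S\subset S'$ be two consecutive terms, and let $p,q$ be a fork in $S'\smallsetminus S$. The sets $S_p=S\cup\hull{e,p}$ and $S_q=S\cup\hull{e,q}$ are $e$-closed and lie between $S$ and $S'$, so $k(S_p)=k(S_q)=k$. By Lemma~\ref{lem:J}(ii) and (iv),
\[
\varnothing\ne p\cap J(S')\subset J(S_p)\smallsetminus J(S_q),\qquad
\varnothing\ne q\cap J(S')\subset J(S_q)\smallsetminus J(S_p).
\]
Both $J(S_p)$ and $J(S_q)$ contain $J(S)$. It follows that
\begin{equation}
\label{eq:sides}
p\cap J(S')\ \text{ and }\ q\cap J(S')\ \text{ lie on opposite sides of } J(S).
\end{equation}
Each of these two sets is mapped into itself by $h$. As $n\to\infty$ the two components of $J(S')\smallsetminus J(S)$ converge to $l$ and to $r$, and therefore $h(l)=l$ and $h(r)=r$.

Let $m=(l+r)/2$. Choose relatively open intervals $N_l\ni l$ and $N_r\ni r$ such that
\[
N_l\cup h(N_l)\subset[0,m)\quad\text{and}\quad N_r\cup h(N_r)\subset(m,1].
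\]
Fix consecutive terms $S\subset S'=\hull{e,c}$ for which the left endpoints of $J(S)$ and $J(S')$ lie in $N_l$ and the right endpoints lie in $N_r$. The chain component $c$ meets $J(S')$, and by symmetry we may assume that it meets the interval
\[
J''=[\min J(S'),\max J(S)].
\]
By \eqref{eq:sides} some chain component $q\in S'$ is disjoint from $J''$.

Take neighborhoods $T\subset T'$ of $J(S)$ and $J(S')$ as in Lemma~\ref{lem:J}(iii), so small that $[\min T',\min T]\subset N_l$ and $T''=[\min T',\max T]$ is disjoint from $q$. Then
\[
h(T'')\subset\Int T\cup\bigl(\Int T'\cap[0,m)\bigr)\subset\Int T''.
\]
Hence the interval $A_0=\bigcap_n h^n(T'')$ is an attractor of $h$. By Lemma~\ref{lem:iterate} the set $A=\bigcup_{i<k}f^i(A_0)$ is an attractor of $f$. Since $f$ permutes its components transitively, it is a cycle, so $A=|a|$ for some $a\in\sC$.

The chain components $e$ and $c$ meet $T''$, and being compact and invariant they meet $A_0$. Thus $e,c\in a$. On the other hand, $q$ is invariant and disjoint from $A_0$, so $q\notin a$. This contradicts $q\in S'=\hull{e,c}$.
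\end{proof}

\section{Arrangements}
\label{sec:arr}

In Sections~\ref{sec:arr}--\ref{sec:real}, $\sL$ is a countable, bounded, distributive lattice that satisfies the four properties, and $\sP$ is its Priestley space.

\begin{definition}
An \emph{arrangement} is a linear order $\lhd$ on the set $\sP$ for which every member of $\sC$ is convex.
\end{definition}

An arrangement is not required to extend $\le$ or to be compatible with the topology. The words convex, left and right always refer to $\lhd$. Note that $e$-closed sets are convex.

\subsection{Existence}
We use the following theorem of Tucker \cite{Tucker}. Let $\mathcal F$ be a family of subsets of a finite set $F$. Three distinct points form an \emph{asteroidal triple} if any two of them are joined by a sequence of members of $\mathcal F$ in which consecutive members intersect and no member contains the third point. If there is no asteroidal triple, then $F$ has a linear order for which all members of $\mathcal F$ are convex.

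\begin{proposition}
\label{prop:arr}
$\sP$ has an arrangement.
\end{proposition}

\begin{proof}
The linear orders on $\sP$ form a compact subset of $\{0,1\}^{\sP\times\sP}$, and convexity is a conjunction of conditions on three points. It therefore suffices to treat the traces of $\sC$ on a finite set $F\subset\sP$.

Suppose that $p,q,r$ is an asteroidal triple. By Lemma~\ref{lem:basic}(i) there are $a,b,c\in\sC$ whose traces on $\{p,q,r\}$ are $\{q,r\}$, $\{p,r\}$ and $\{p,q\}$. By unicoherence $(a\cap b)\cup(a\cap c)=a\cap(b\cup c)$ is connected, so that $a\cap b\cap c\ne\varnothing$. The connected elements $b\cap c$, $a\cap c$ and $a\cap b$ thus have a common point, while their traces on $\{p,q,r\}$ are $\{p\}$, $\{q\}$ and $\{r\}$. This contradicts atriodicity.
\end{proof}

\subsection{Gates and cuts}
\label{sec:gates}
Fix an arrangement. For $a\in\sC$ let $a_0$ be the set of points to the left of $a$. The \emph{left gate} and the \emph{right gate} of $a$ are the pairs
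\[
\lambda(a)=(a_0,1)\quad\text{and}\quad\rho(a)=(a_0\cup a,0).
\]
The gates form a countable set, which we order lexicographically, using inclusion in the first coordinate. This order is linear. The first gate is $\lambda(\sP)$, the last is $\rho(\sP)$, and all others are called \emph{inner}.

A \emph{cut} is a partition of the set of gates into a nonempty lower set and a nonempty upper set. The cuts form a compact, linearly ordered space $Z$. An inner gate $G$ lies between two consecutive cuts $G^-<G^+$, and any two cuts are separated by an inner gate. Set $\lambda(\sP)^+=\min Z$ and $\rho(\sP)^-=\max Z$. To $a\in\sC$ we assign the nonempty, clopen interval
\[
\widehat a=[\lambda(a)^+,\rho(a)^-]\subset Z.
\]
For general $a\in\sL$ let $\widehat a$ be the union of the intervals assigned to its components.

\begin{lemma}
\label{lem:phi}
The map $a\mapsto\widehat a$ is a lattice embedding, and there is a continuous surjection $\phi\colon Z\to\sP$ with $\phi^{-1}(a)=\widehat a$ for all $a\in\sL$.
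\end{lemma}

\begin{proof}
If $a,b\in\sC$ intersect, then a comparison of gates gives $\widehat{a\cap b}=\widehat a\cap\widehat b$ and $\widehat{a\cup b}=\widehat a\cup\widehat b$. If $a$ lies to the left of $b$, then $\rho(a)<\lambda(b)$, so that $\widehat a$ and $\widehat b$ are disjoint and the cut $\rho(a)^+$ lies strictly between them. Merging intersecting terms shows that the map preserves finite unions, and by distributivity it preserves finite intersections.

Suppose that $a\in\sC$, $b\in\sL$ and $\widehat a\subset\widehat b$. The intervals assigned to the components of $b$ are separated by cuts outside $\widehat b$, so $\widehat a$ lies in one of them. Comparing gates yields $a\subset b$. Hence the map is an embedding.

Each $z\in Z$ defines a homomorphism $\sL\to\{0,1\}$ that records whether $z\in\widehat a$, and thus a point $\phi(z)\in\sP$. The preimage of a nonempty basic set $a\smallsetminus b$ is the nonempty, clopen set $\widehat a\smallsetminus\widehat b$. Therefore $\phi$ is continuous with dense image, and by compactness it is surjective.
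\end{proof}

By Lemma~\ref{lem:basic}(ii), for every $z\in Z$ the set
\[
F(z):=\phi^{-1}\bigl(\down\phi(z)\bigr)=\bigcap\{\widehat a\mid a\in\sC,\ z\in\widehat a\}
\]
is a closed interval of $Z$.

\begin{lemma}
\label{lem:count}
If $G$ is an inner left gate, then $\phi(G^+)<\phi(G^-)$. For an inner right gate the opposite inequality holds. Moreover, there is a countable set of nonminimal points of $\sP$ such that every nonminimal point is greater than or equal to one of them.
\end{lemma}

\begin{proof}
Let $G=\lambda(a)$ be inner. Since $G$ is not a right gate, every interval $\widehat b$ with $b\in\sC$ that contains $G^-$ also contains $G^+$. Thus $\phi(G^+)\le\phi(G^-)$, and the inequality is strict because $\widehat a$ contains $G^+$ but not $G^-$. The argument for right gates is symmetric.

If $\phi(z)$ is nonminimal, then $F(z)$ contains at least two cuts, and hence it contains $G^-$ and $G^+$ for some inner gate $G$. The larger of the points $\phi(G^\pm)$ is nonminimal and lies in $\down\phi(z)$. There are only countably many gates.
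\end{proof}

\section{Folding}
\label{sec:fold}

For nonempty convex sets write $S\Subset S'$ if $S'$ contains $S$ together with points on both sides of $S$.

\begin{definition}
An arrangement is \emph{tame at $e$} if there is no infinite family of sets $\down c$ with $c\ge e$ that is linearly ordered by $\Subset$. It is \emph{tame} if it is tame at every nonminimal point.
\end{definition}

Tameness at $e$ implies tameness at every point above $e$. Furthermore, whether an arrangement is tame at $e$ depends only on which points lie to the left of $e$.

\begin{theorem}
\label{thm:fold}
$\sP$ has a tame arrangement.
\end{theorem}

\subsection{Modules and layers}
Two sets \emph{overlap} if they intersect and neither contains the other. A \emph{module} of an arrangement is a nonempty convex set that overlaps no member of $\sC$. For finite set systems, rearranging such sets is the idea behind the PQ-trees of Booth and Lueker \cite{BL}. Here infinitely many modules have to be rearranged at once.

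Fix an arrangement and a nonminimal point $e$. In this subsection, forks and sides are taken with respect to $e$, and the \emph{right part} of a set consists of its points to the right of $e$. The sets $\{e\}$ and $\sP$ are modules. The union and the intersection of any nonempty family of modules containing $e$ are again modules.

Let $\mathcal D$ be a maximal chain of modules containing $e$. For $p\ne e$ let $D^-$ be the union of the members of $\mathcal D$ that omit $p$, and let $D^+$ be the intersection of those that contain $p$. These are consecutive members of $\mathcal D$, and by maximality
\begin{equation}
\label{eq:max}
\text{no module lies strictly between $D^-$ and $D^+$.}
\end{equation}
The differences $D^+\smallsetminus D^-$ are the \emph{layers} of $\mathcal D$. They partition $\sP\smallsetminus\{e\}$ and are linearly ordered by $\mathcal D$. A layer is \emph{two-sided} if it has points on both sides of $e$.

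Every member of $\sC_e$ is comparable under inclusion with every member of $\mathcal D$. The same therefore holds for every $e$-closed set.

\begin{lemma}
\label{lem:layerfork}
Every two-sided layer contains a fork.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the left and right parts of a two-sided layer $D^+\smallsetminus D^-$ that contains no fork. Set
\[
\mathcal A=\{a\in\sC\mid D^-\subsetneq a\subsetneq D^+\}.
\]
By \eqref{eq:fork} this family is a chain. A member of $\sC$ that overlaps a set between $D^-$ and $D^+$ either belongs to $\mathcal A$ or is contained in $X$ or in $Y$.

If all members of $\mathcal A$ contain $Y$, then $D^-\cup Y$ is a module, contrary to \eqref{eq:max}. The same applies to $X$. Since $\mathcal A$ is a chain, some $a\in\mathcal A$ contains neither $X$ nor $Y$. If connected elements $b\subset X$ and $b'\subset Y$ both overlapped $a$, then $a\cup b$ and $a\cup b'$ would be incomparable members of $\mathcal A$. By symmetry we may assume that no connected $b'\subset Y$ overlaps $a$.

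Let $M$ be the union of the members of $\mathcal A$ that have the same right part as $a$. Then $M$ is convex, it is comparable with every member of $\mathcal A$, and no connected $b'\subset Y$ overlaps it. If a connected $b\subset X$ meets $M$, then it meets a term $a'$ of the union, and $a'\cup b$ is another term. Hence $b\subset M$. Thus $M$ is a module, contrary to \eqref{eq:max}.
\end{proof}

\begin{lemma}
\label{lem:finlayers}
Only finitely many layers are two-sided.
\end{lemma}

\begin{proof}
Otherwise there is a strictly monotone sequence of layers $D_n^+\smallsetminus D_n^-$ that contain forks $p_n,q_n$. The hull $\hull{e,p_n}$ contains $p_n$ and omits $q_n$, so that
\[
D_n^-\subset\hull{e,p_n}\subset D_n^+.
\]
The sequence $\hull{e,p_{2n}}$ is therefore monotone, and its consecutive differences contain the forks $p_{2n+1},q_{2n+1}$. This contradicts finiteness.
\end{proof}

\begin{lemma}
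\label{lem:onelayer}
Let $D^+\smallsetminus D^-$ be a layer. There is no infinite $\Subset$-chain of sets $\down c$ with $D^-\subset\down c\subset D^+$.
\end{lemma}

\begin{proof}
Such a chain consists of hulls $\hull{e,c}$ and contains a monotone sequence. Applying finiteness to every third term, we obtain $e$-closed sets
\[
D^-\subset S_0\Subset S_1\Subset S_2\Subset S_3\subset D^+
\]
such that $S_3\smallsetminus S_0$ contains no fork. We construct a module between $S_1$ and $S_2$, which contradicts \eqref{eq:max}. All forks below are obtained from \eqref{eq:fork}.

First, every $e$-closed set $T$ is comparable with $S_i$ for $i=1,2$. Otherwise $T$ extends beyond $S_i$ on one side and falls short of it on the other. A point of $(T\cap S_3)\smallsetminus S_i$ on the first side and a point of $S_i\smallsetminus(T\cup S_0)$ on the second side would then form a fork in $S_3\smallsetminus S_0$.

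Next, suppose that $S_1$ is overlapped by some $b\in\sC$ to the left of $e$ and by some $b'\in\sC$ to the right of $e$. The sets $S_1\cup b$ and $S_1\cup b'$ are $e$-closed. Hence a point of $(b\cap S_2)\smallsetminus S_1$ and a point of $(b'\cap S_2)\smallsetminus S_1$ form a fork, which is impossible. By symmetry we may assume that no member of $\sC$ to the right of $e$ overlaps $S_1$.

Let $M$ be the union of all $e$-closed sets with the same right part as $S_1$. None of these contains $S_2$, so $S_1\subset M\subset S_2$. The set $M$ is convex. Let $b\in\sC$ meet $M$.
\begin{enumerate}
\item[(a)] If $b$ lies to the right of $e$, then $b$ meets $S_1$, and therefore $b\subset S_1\subset M$.
\item[(b)] If $b$ lies to the left of $e$, then $b$ meets a term $T$ of the union, and $T\cup b$ is another term. Hence $b\subset M$.
\item[(c)] If $e\in b$ and the right part of $b$ lies in $S_1$, then $S_1\cup b$ is a term, and $b\subset M$.
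\item[(d)] In the remaining case $b$ contains $S_1$ and a point $y\in S_2\smallsetminus S_1$ to the right of $e$. A point of $M\smallsetminus b$ would form a fork with $y$ in $S_2\smallsetminus S_1$. Hence $M\subset b$.
\end{enumerate}
Thus $M$ is a module.
\end{proof}

\subsection{Construction of a tame arrangement}
Let $D\in\mathcal D$. On either side of $e$, points in earlier layers are closer to $e$ than points in later layers. To \emph{fold} $D$, take every layer in $D$ that lies entirely to the left of $e$, reverse its order, and move it to the right of $e$, inserting it so that earlier layers remain closer to $e$. This defines a linear order in which $D$ is convex and which differs from the old one only within $D$.

\begin{lemma}
\label{lem:foldarr}
The folded order is an arrangement.
\end{lemma}

\begin{proof}
Let $a\in\sC$. If $e\notin a$, then every member of $\mathcal D$ either contains $a$ or is disjoint from it. Hence $a$ lies in the left or the right part of a single layer. That part stays convex, and its order is preserved or reversed.

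If $e\in a$, then $a$ is comparable with every member of $\mathcal D$. Either $a$ is the union of $\{e\}$ and an initial segment of the layers, or $D^-\subsetneq a\subsetneq D^+$ for some layer. In the first case $a$ is convex by construction. In the second case $D^-$ and $D^+$ stay convex, and the order on $D^+$, with $D^-$ collapsed to a point, is preserved or reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Let $\lhd_0$ be an arrangement, and let $e_1,e_2,\dots$ be the points of Lemma~\ref{lem:count}, listed without repetition. We construct arrangements $\lhd_k$ that are tame at $e_1,\dots,e_k$.

Given $\lhd_{k-1}$, set $e=e_k$. Let $D$ be the largest module that contains $e$ and none of $e_1,\dots,e_{k-1}$. Choose a maximal chain $\mathcal D$ of modules containing $e$ with $D\in\mathcal D$, and let $\lhd_k$ be obtained by folding $D$. For $j<k$ the convex set $D$ lies on one side of $e_j$. The set of points to the left of $e_j$ is therefore unchanged, and $\lhd_k$ is tame at $e_j$.

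Suppose that $\lhd_k$ admits an infinite $\Subset$-chain of sets $S_n=\down c_n$ containing $e$. By tameness at the earlier points we may assume that no $S_n$ contains any $e_j$ with $j<k$. By the choice of $D$, no $S_n$ then contains a member of $\mathcal D$ that is larger than $D$. We claim that there is a layer with
\begin{equation}
\label{eq:onelayer}
D^-\subset S_n\subset D^+\quad\text{for infinitely many $n$.}
\end{equation}
If infinitely many $S_n$ are not contained in $D$, then $D$ has an immediate successor in $\mathcal D$, and \eqref{eq:onelayer} holds with $D^-=D$. Otherwise we may assume that all $S_n$ lie in $D$. Their left parts for $\lhd_k$ are pairwise distinct and are contained in the union of the two-sided layers. By Lemma~\ref{lem:finlayers}, the sets $S_n$ have infinitely many different traces on one of these layers, and \eqref{eq:onelayer} holds for that layer.

The layer in \eqref{eq:onelayer} has points on both sides of $e$ for $\lhd_k$, so it was not moved by the fold. The sets in \eqref{eq:onelayer} thus form a $\Subset$-chain for $\lhd_{k-1}$ as well, contrary to Lemma~\ref{lem:onelayer}. Hence $\lhd_k$ is tame at $e_k$.

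If the list of points $e_k$ is finite, let $\lhd$ be the last arrangement constructed. Otherwise let $\lhd$ be a cluster point of $(\lhd_k)$ in the compact space of arrangements. For each $k$ the points to the left of $e_k$ are the same for $\lhd$ as for $\lhd_k$. Therefore $\lhd$ is tame at every $e_k$, and by Lemma~\ref{lem:count} it is tame.
\end{proof}

\section{Realization}
\label{sec:real}

We now fix a tame arrangement and use the notation of Section~\ref{sec:gates} for it.

\begin{theorem}
\label{thm:real}
There is a continuous map $f\colon I\to I$ with $\Att(f)\cong\sL$ such that every chain component of $f$ contains a fixed point.
\end{theorem}

If there are no inner gates, then $\sP$ is a single point and a constant map suffices. We exclude this case from now on. The gates become intervals that orbits cross in one direction only. The remaining order relations are produced by jumps over gates.

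\subsection{Jumps}
For a left gate $G$ define
\[
M_G=\bigcup\{\widehat a\mid a\in\sC,\ \lambda(a)=G\}.
\]
This is an open, convex subset of $Z$ with least element $G^+$. If it does not contain $\max Z$, then $M_G=[G^+,\sigma_G)$ for a cut $\sigma_G$, which we call a \emph{left jump}. In that case $G$ is inner. The \emph{target} of a left jump $\sigma$ is
\[
\tau(\sigma)=\inf\{G^-\mid G\text{ is a left gate with }\sigma_G=\sigma\}.
\]
For right gates the sets $M_G$, the \emph{right jumps} and their targets are defined symmetrically. A cut may be both a left and a right jump. The next two lemmas are stated for left jumps, and their mirror images hold for right jumps.

\begin{lemma}
\label{lem:target}
If $\sigma$ is a left jump, then $[\tau(\sigma),\sigma]\subset F(\sigma)$, and $\phi(\sigma)$ is nonminimal.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_G$, and let $b\in\sC$ with $\sigma\in\widehat b$. We claim that $\widehat b$ meets $M_G$. If $\sigma$ has no immediate predecessor, this holds because $\widehat b$ is open. Otherwise the predecessor is the largest cut of $M_G$. The gate between it and $\sigma$ is then a right gate, so $\widehat b$ contains the predecessor.

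Consequently $b$ meets some $a\in\sC$ with $\lambda(a)=G$. The connected element $a\cup b$ satisfies $\sigma\in\widehat{a\cup b}$, so its left gate is not $G$. Hence $\lambda(b)<G$ and $G^-\in\widehat b$. This proves that $G^-\in F(\sigma)$. The first assertion follows because $F(\sigma)$ is a closed interval, and the second follows from Lemma~\ref{lem:count}.
\end{proof}

Let $\Lambda$ be the countable set of all inner gates and all jumps, with its natural linear order.

\begin{lemma}
\label{lem:null}
Each element of $\Lambda$ lies strictly between $\tau(\sigma)$ and $\sigma$ for only finitely many left jumps $\sigma$.
\end{lemma}

\begin{proof}
Let $z$ be a cut for which $e=\phi(z)$ is nonminimal. We first show that
\begin{equation}
\label{eq:finjumps}
\text{there are only finitely many left jumps $\sigma_G$ with $z\in M_G$.}
\end{equation}
Suppose that $G'<G$ are left gates with $z\in M_G\cap M_{G'}$, and choose $a'\in\sC$ with $\lambda(a')=G'$ and $z\in\widehat{a'}$. Every $a\in\sC$ with $\lambda(a)=G$ meets $a'$, and $\lambda(a\cup a')=G'$. Thus $M_G\subset M_{G'}$.

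If \eqref{eq:finjumps} fails, there is a monotone sequence of left gates $G_n$ with $z\in M_{G_n}$ and with distinct jumps $\sigma_n$. Set $c_n=\phi(\sigma_n)$. Since $M_{G_n}\subset F(\sigma_n)$, we have $e\le c_n$. Suppose that $G_k<G_j<G_i$, so that $\sigma_i<\sigma_j<\sigma_k$. Choose $a,b\in\sC$ with
\[
\lambda(a)=G_j,\quad\sigma_i\in\widehat a,\qquad\lambda(b)=G_k,\quad\sigma_j\in\widehat b.
\]
Then $\lambda(b)<\lambda(a)$, and $\rho(a)<\rho(b)$ because $\sigma_j\notin\widehat a$. Moreover, $\widehat b\subset M_{G_k}\subset F(\sigma_k)$. It follows that
\[
\down c_i\subset a\Subset b\subset\down c_k.
\]
The sets $\down c_{2n}$ therefore contradict tameness at $e$, which proves \eqref{eq:finjumps}.

If a jump $z$ satisfies $\tau(\sigma)<z<\sigma$, then $z\in M_G$ for some left gate $G$ with $\sigma_G=\sigma$, and \eqref{eq:finjumps} applies by Lemma~\ref{lem:target}. If an inner gate $H$ lies between $\tau(\sigma)$ and $\sigma$, then $\sigma=\sigma_G$ for some left gate $G\le H$. Either $G=H$, or $\sigma=H^+$, or $M_G$ contains both $H^-$ and $H^+$. The first two cases account for at most two jumps. In the third case \eqref{eq:finjumps} applies to one of the cuts $H^\pm$, by Lemma~\ref{lem:count}.
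\end{proof}

\subsection{The map}
Assign positive weights $w(\xi)$ with sum $1$ to the elements $\xi\in\Lambda$, and set
\[
I_\xi=\Bigl[\sum_{\eta<\xi}w(\eta),\ \sum_{\eta\le\xi}w(\eta)\Bigr].
\]
For a cut $z$ let $K_z=I_z$ if $z$ is a jump, and otherwise let $K_z$ consist of the single point $\sum_{\eta<z}w(\eta)$. The sets $K_z$, together with the intervals $I_G$ of the inner gates without their endpoints, partition $I$ in their natural order. The endpoints of the sets $K_z$ are called \emph{vertices}. Define $f$ as follows.
\begin{enumerate}
\item[(a)] Every vertex is fixed.
\item[(b)] For an inner gate $G$, the map $f$ is an increasing homeomorphism of $I_G$. It moves the interior points to the right if $G$ is a left gate, and to the left if $G$ is a right gate.
\item[(c)] Let $\sigma$ be a jump and $K_\sigma=[s,t]$. Set $s'=\max K_\tau$ if $\sigma$ is a left jump with target $\tau$, and $s'=s$ otherwise. Set $t'=\min K_{\tau'}$ if $\sigma$ is a right jump with target $\tau'$, and $t'=t$ otherwise. Then $f$ is affine on each third of $[s,t]$ and takes the values $s,t',s',t$ at the four division points.
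\end{enumerate}
In (c) all slopes have absolute value at least $3$, and both turning points are mapped to vertices.

\begin{lemma}
The map $f$ is continuous.
\end{lemma}

\begin{proof}
The function $f-\mathrm{id}$ is the sum of continuous functions $u_\xi$, $\xi\in\Lambda$, where $u_\xi$ vanishes at the endpoints of $I_\xi$ and outside $I_\xi$. At each point at most one term is nonzero. It thus suffices to show that for every $\varepsilon>0$ only finitely many $\xi$ satisfy $\sup|u_\xi|>\varepsilon$.

For a gate, $\sup|u_\xi|\le w(\xi)$. For a jump, $\sup|u_\xi|$ is at most $w(\xi)$ plus the total weight of the elements of $\Lambda$ strictly between $\xi$ and its targets. Choose a finite set $\Lambda_0\subset\Lambda$ of weight greater than $1-\varepsilon$. By Lemma~\ref{lem:null}, for all but finitely many $\xi$ no element of $\Lambda_0$ contributes to these bounds.
\end{proof}

\subsection{The attractors}
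For $a\in\sC$ let $K(a)$ be the smallest interval that contains all $K_z$ with $z\in\widehat a$. For general $a\in\sL$ let $K(a)$ be the union of these intervals over the components of $a$.

\begin{lemma}
\label{lem:emb}
The map $a\mapsto K(a)$ is an order-embedding of $\sL$ into $\Att(f)$.
\end{lemma}

\begin{proof}
Let $a\in\sC$. By Lemma~\ref{lem:target} the targets of the jumps in $\widehat a$ lie in $\widehat a$, so $f(K(a))\subset K(a)$. Equality holds because the endpoints of $K(a)$ are fixed. On either side, $K(a)$ ends at an endpoint of $I$ or adjoins a gate interval whose interior points move monotonically towards $K(a)$. Hence $K(a)$ is an attractor, and so is every finite union of such sets.

If $a\subset b$ in $\sL$, then every component of $a$ lies in a component of $b$, and $K(a)\subset K(b)$. Conversely, $K(a)\subset K(b)$ implies $\widehat a\subset\widehat b$, and then $a\subset b$ by Lemma~\ref{lem:phi}.
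\end{proof}

\begin{lemma}
\label{lem:onto}
Every attractor of $f$ is of the form $K(a)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cycle} it suffices to consider an attractor $A$ that is a cycle. Let $U$ be an attracting block for $A$, and let $V\subset U$ be a nondegenerate interval. Suppose that no iterate of $V$ contains a vertex or meets a gate interval. Then every iterate lies in some $K_\sigma$ and contains no turning point, so the lengths of the iterates at least triple at each step. This is impossible. Since all points of a gate interval converge to vertices, $A$ contains a vertex. Vertices are fixed, and therefore $A$ is a single interval $[\alpha,\beta]$.

Suppose that $\beta<1$, and choose $\beta'>\beta$ with $[\beta,\beta']\subset U$. There is no fixed point in $(\beta,\beta']$. Hence there is an interval $I_\xi=[u,v]$ with $u\le\beta<\beta'<v$. Because $A$ contains a vertex, it contains $u$, and so $[u,\beta']\subset U$. If $\xi$ is a jump, then the iterates of $[u,\beta']$ eventually cover $[u,v]$. If $\xi$ is a left gate, then the orbit of $\beta'$ converges to $v$. Both cases give $v\in A$, a contradiction. Thus $\xi$ is a right gate, which we denote by $G'$. If $\beta=1$, set $G'=\rho(\sP)$. In the same way $\alpha$ determines a left gate $G$. The set $K_z$ is contained in $A$ for $z\in Y:=[G^+,(G')^-]$, and it is disjoint from $A$ for $z\notin Y$.

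If $Y\not\subset M_G$, then the left jump $\sigma_G$ exists and belongs to $Y$, while its target does not. This contradicts $f(A)=A$. Hence $Y\subset M_G$, and likewise $Y\subset M_{G'}$. There are thus $b,b'\in\sC$ with
\[
\lambda(b)=G,\quad\max Y\in\widehat b,\qquad\rho(b')=G',\quad\min Y\in\widehat{b'}.
\]
The element $a=b\cap b'$ is connected and satisfies $\widehat a=Y$. So $K(a)\subset A$, and the rest of $A$ lies in the interiors of the two adjoining gate intervals. The iterates of the compact set $A$ therefore converge to $K(a)$. Since $A$ is invariant, $A=K(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemmas~\ref{lem:emb} and~\ref{lem:onto} the map $a\mapsto K(a)$ is an order-isomorphism $\sL\to\Att(f)$, and hence a lattice isomorphism. A vertex of $K_z$ is a fixed point, and it lies in $K(a)$ if and only if $\phi(z)\in a$. Under the dual isomorphism $\RC(f)\cong\sP$ its chain component therefore corresponds to $\phi(z)$. Since $\phi$ is surjective, every chain component contains a fixed point.
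\end{proof}

Attractor lattices are countable, so Theorems~\ref{thm:nec} and~\ref{thm:real} together prove Theorem~\ref{main}.

\section{Examples of attractor lattices}
\label{sec:ex}

We say that a metrizable Priestley space \emph{occurs} if it is isomorphic to $\RC(f)$ for a continuous map $f\colon I\to I$.

\begin{corollary}
\label{cor:least}
A metrizable Priestley space with a least element occurs if and only if it has no three pairwise incomparable points and satisfies finiteness. Its hulls are given by $\hull{e,p}=\down e\cup\down p$.
\end{corollary}

\begin{proof}
Every nonempty clopen down-set contains the least element and is therefore connected. This gives connectedness, unicoherence and the formula for the hulls. If each of three down-sets has a point outside the other two, then these three points are pairwise incomparable. Conversely, each of three pairwise incomparable points lies in a clopen down-set that omits the other two.
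\end{proof}

\begin{corollary}
\label{cor:lin}
For a linearly ordered set $\sP$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\sP$ is order-isomorphic to $\RC(f)$ for a continuous map $f$ of the interval.
\item[(ii)] $\sP$ is order-isomorphic to $\RC(f)$ for a continuous map $f$ of a nonempty, compact metric space.
\item[(iii)] $\sP$ is order-isomorphic to a nonempty, compact, nowhere dense subset of $\mathbb R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $a_1,a_2,\dots$ be the clopen down-sets of $\RC(f)$. The map $p\mapsto\sum_{n\colon p\notin a_n}2\cdot3^{-n}$ is continuous and strictly increasing, and it takes values in the Cantor set. This gives (iii). Finally, a set as in (iii) is a metrizable Priestley space with a least element. It has no incomparable points and no forks, so Corollary~\ref{cor:least} gives (i).
\end{proof}

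\begin{example}
\label{ex:diamond}
Let $\sP_1$ consist of isolated points $c_n,p_n,q_n$ for $n\ge1$, together with their limit point $e$. The order is generated by
\[
c_n>p_n>c_{n+1},\qquad c_n>q_n>c_{n+1},\qquad c_n>e.
\]
This is a descending tower of diamonds with least element $e$. The down-set of every nonminimal point is cofinite, so finiteness holds. By Corollary~\ref{cor:least}, $\sP_1$ occurs.

Let $\sP_2$ be obtained by adding one isolated point below $e$. Now $e$ is nonminimal, and $p_n,q_n$ is a fork at $e$ in $\hull{e,c_n}\smallsetminus\hull{e,c_{n+1}}$. Hence $\sP_2$ does not occur. The space $\sP_3$ obtained by reversing the order of $\sP_1$ does not occur either, since finiteness fails at $c_2$.

The lattices of $\sP_2$ and $\sP_3$ satisfy connectedness, unicoherence and atriodicity. Collapsing $e$ and all diamonds beyond the $n$-th to one point exhibits each of them as an increasing union of finite sublattices. By Corollary~\ref{cor:least} every one of these sublattices is the attractor lattice of an interval map, although their union is not.
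\end{example}

\appendix

\section{Attractors and chain components}
\label{app}

Let $f$ be a continuous map of a compact metric space $X$. Interiors are taken relative to $X$, and a set $S$ is \emph{invariant} if $f(S)=S$. For a compact set $U$ with $f(U)\subset U$ write $\omega(U)=\bigcap_nf^n(U)$.

An \emph{attracting block} is a compact set $U$ with $f(U)\subset\Int U$, and $\omega(U)$ is then called an \emph{attractor}. Equivalently, an attractor is a compact invariant set $A$ that has a neighborhood whose iterates eventually lie in any given neighborhood of $A$. Every attractor has arbitrarily small attracting blocks, and there are only countably many attractors, cf.\ \cite{Akin,Conley}. With the operations $A\vee A'=A\cup A'$ and $A\wedge A'=\omega(A\cap A')$ they form a bounded, distributive lattice $\Att(f)$, cf.\ \cite{KMV}.

An \emph{$\varepsilon$-chain} is a sequence $x_0,\dots,x_n$ with $n\ge1$ and $d(f(x_i),x_{i+1})<\varepsilon$. Write $x\rightsquigarrow y$ if there are $\varepsilon$-chains from $x$ to $y$ for all $\varepsilon>0$. The \emph{chain components} are the classes of the relation $x\rightsquigarrow y\rightsquigarrow x$ on the set $\{x\mid x\rightsquigarrow x\}$. They are compact and invariant, and a chain component that meets an attractor is contained in it, cf.\ \cite{Akin}. The set $\RC(f)$ of chain components carries the quotient topology, and $p\le q$ means that $x\rightsquigarrow y$ for $x\in q$ and $y\in p$.

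\begin{theorem}[{\cite[Theorem A]{KV}, cf.\ \cite{Akin,Conley}}]
The space $\RC(f)$ is a Priestley space, and $A\mapsto\{p\mid p\subset A\}$ is an isomorphism from $\Att(f)$ onto the lattice of its clopen down-sets.
\end{theorem}

\begin{lemma}
\label{lem:iterate}
If $A_0$ is an attractor of $f^k$, then $A=\bigcup_{i<k}f^i(A_0)$ is an attractor of $f$.
\end{lemma}

\begin{proof}
The set $A$ is compact and invariant. Let $U$ be an attracting block of $f^k$ for $A_0$. Then $N=\bigcup_{j<k}f^{-j}(U)$ is a neighborhood of $A$. The sets $f^{nk}(U)$ converge to $A_0$, so by continuity the sets $f^n(U)$ eventually lie in any given neighborhood of $A$. The same then holds for the sets $f^n(N)$.
\end{proof}

\end{document}
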